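\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}

\def\mc{\mathbb{C}}
\def\mn{\mathbb{N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{Computability of the Julia set from sample orbits. Nonrecurrent critical points.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dudko's theorem on polynomial time computability of Julia sets of rational maps with nonrecurrent critical orbits. The algorithm follows a fixed number of points of a pixel and checks whether they drift apart. The proof also covers critical orbits accumulating at parabolic cycles, a case which had been left as a conjecture.
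\end{abstract}

\section{Introduction.}

To draw a Julia set, a program has to decide which pixels of the screen lie close to it. For some maps no program can do this at every resolution \cite{BY06}, and for others every program is extremely slow \cite{BBY06}. One therefore looks for dynamical conditions under which a pixel of size $2^{-n}$ can be decided in time polynomial in $n$.

Dudko \cite{Dud} found such a condition: the $\omega$-limit sets of the critical points in the Julia set should contain no recurrent critical points and no parabolic periodic points. We give a simpler proof of his theorem, in which the assumption on parabolic points is not needed.

\medskip\noindent
{\bf Main Theorem.} {\it If a rational map $f$ of degree at least $2$ has no recurrent critical point in its Julia set $J_f$, then $J_f$ is poly-time computable by a Turing Machine with an oracle for the coefficients of $f$.}

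\medskip
The rest of Section 1 contains definitions, earlier work and an outline of the proof. Section 2 is about parabolic points. In Section 3 we prove a doubling inequality for the images of a small disk. In Section 4 we describe the algorithm and prove the Main Theorem.

\subsection{Preliminaries on computability}

We use the model of \cite{BY08,Dud}. An oracle supplies the coefficients of $f$ with precision $2^{-b}$ at a cost of $b$ time units. As in \cite{Dud}, the machine may also store a finite amount of non-uniform information about $f$. We write $d(\cdot,\cdot)$ for the Euclidean distance, $U_r(\cdot)$ for the open $r$-neighborhood of a point or a set, and $\overline U_r(\cdot)$ for its closure.

\begin{Def}
A compact set $S\subset\mathbb R^k$ is poly-time computable if some machine, given $n\in\mn$ and $z\in 2^{-n-2}\mathbb Z^k$, halts in time polynomial in $n$, with output $1$ if $d(z,S)\le 2^{-n-2}$ and output $0$ if $d(z,S)\ge 2^{-n-1}$. Subsets of $\hat\mc$ are regarded as subsets of the unit sphere in $\mathbb R^3$.
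\end{Def}

By the usual subdivision of pixels, a cruder test is enough.

\begin{Lm}\label{subpixel}
Let $S\subset\mc$ be compact and $\Lambda>1$. Suppose that for all large $n$ and all $z\in2^{-n}\mathbb Z[i]$ a polynomial time test outputs $1$ if $d(z,S)\le2^{-n}$ and $0$ if $d(z,S)\ge\Lambda2^{-n}$. Then $S$ is poly-time computable. So is $\phi(S)\subset\hat\mc$ for every M\"obius map $\phi$ with coefficients in $\mathbb Q[i]$.
\end{Lm}

\begin{proof}
Let $n'$ exceed $n$ by a large constant. Run the test with parameter $n'$ at the boundedly many points of $2^{-n'}\mathbb Z[i]$ within distance $\frac32\cdot2^{-n-2}$ of $z$, and output $1$ if one of the runs does. If $d(z,S)\le2^{-n-2}$, one of these points is $2^{-n'}$-close to $S$. If $d(z,S)\ge2^{-n-1}$, all of them are at distance at least $2^{-n-3}\ge\Lambda2^{-n'}$ from $S$. The same works for $\phi(S)$ with the image of the grid, since near $S$ the map to the sphere is bi-Lipschitz, and both it and its inverse are computable in polynomial time.
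\end{proof}

\subsection{Hyperbolic maps and their generalizations}

Braverman \cite{Bra04} and Rettinger \cite{Ret} proved that hyperbolic Julia sets are poly-time computable. Their algorithm iterates a point $z$ until it is far from $J_f$, and then estimates $d(z,J_f)$ from the derivative along the orbit. Braverman \cite{Bra06} extended it to maps whose critical orbits all converge to attracting or parabolic cycles, using power series to compute long iterations near a parabolic point.

The proof in \cite{Dud} adapts this distance estimate to critical points in $J_f$. It constructs a trapping region, compares the Euclidean metric with a hyperbolic one, and cuts each orbit into pieces according to its position relative to the critical and postcritical sets. Parabolic points are then added, in outline, by combining this with \cite{Bra06}.

Later Dudko and Yampolsky \cite{DY} justified a distance estimate for all maps with exponential shrinking of components, using a bound on critical recurrence and a distortion theorem for branched maps. Together with the results of Carleson, Jones and Yoccoz \cite{CJY}, this gives a shorter route to Dudko's theorem when $f$ has no parabolic points. It does not apply otherwise, because a parabolic point rules out exponential shrinking.

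\subsection{The main result: nonrecurrent critical orbits.}

A point $c$ is recurrent if it belongs to the set $\omega(c)$ of limit points of the sequence $f^k(c)$. A recurrent critical point in $J_f$ thus violates Dudko's hypothesis. Hence the Main Theorem contains all the cases of his theorem. It also proves the first conjecture of \cite[Section 1.5]{Dud}, where $\omega(c)$ may contain parabolic points.

Apart from textbook facts (see \cite{M}), we use only Ma\~n\'e's theorem. The argument of \cite{Dud} rests on its corollary about expansion on compact invariant sets. We use the local form (\cite[Theorem II]{Mane}, see also \cite{ST}).

\begin{Th}[Ma\~n\'e]\label{mane}
Let $y\in J_f$ be a point which is not a parabolic periodic point and does not lie in the $\omega$-limit set of a recurrent critical point. For every $\eta>0$ there is a neighborhood $U$ of $y$ such that the components $W$ of the sets $f^{-j}(U)$, $j\ge0$, have the following properties:
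\begin{itemize}
\item[$1)$] their spherical diameters are at most $\eta$;
\item[$2)$] the degrees of the maps $f^j:W\to U$ are bounded;
\item[$3)$] their diameters tend to $0$ uniformly as $j\to\infty$.
\end{itemize}
\end{Th}

Our algorithm does not estimate the distance to $J_f$. Without parabolic points it runs as follows. Take a fixed number of sample points in a pixel of size $2^{-n}$ and iterate them $O(n)$ times. Fill the pixel if the sample ever reaches a fixed diameter. If the pixel is far from $J_f$ compared with its size, this never happens, by Montel's theorem.

The converse comes from one inequality (Lemma \ref{doubling}): enlarging a disk by a fixed factor $\lambda>1$ at most doubles its image, as long as that image is small. The inequality shows both that a pixel meeting $J_f$ grows fast and that the sample notices the growth. Near a parabolic point we measure the sample against its distance from that point, and we make many iterations at once. No derivatives along orbits, conformal metrics or Koebe estimates are needed, and the critical points enter only through Theorem \ref{mane}.

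Several ingredients have earlier sources. The passage from bounded degree to exponential shrinking is due to Carleson, Jones and Yoccoz \cite{CJY}, and Lemma \ref{doubling} is a length--area form of their modulus argument. Pullbacks for nonrecurrent maps with parabolic points were studied in \cite{U,PU}. The idea of long iterations, and parts $1)$ and $2)$ of Lemma \ref{long} in essence, are Braverman's \cite{Bra06}. Our proof of that lemma replaces his power series by finite differences of iterates, a device used by Poonen \cite{P} for $p$-adic maps and by Gelfreich and Vieiro \cite{GV} for analytic maps close to the identity. Comparing nearby orbits is of course an old heuristic for detecting chaos. The contribution of this paper is the sampling test and its analysis.

\section{Parabolic periodic points.}

\subsection{Preparatory steps.}

From now on $f$ satisfies the hypothesis of the Main Theorem, and $J=J_f$. The case $J=\hat\mc$ is trivial. Otherwise we conjugate $f$ by a M\"obius map with coefficients in $\mathbb Q[i]$ so that $\infty\notin J$. It remains to construct a test as in Lemma \ref{subpixel}.

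The set $P$ of parabolic periodic points is finite. Passing to an iterate, we assume that they are all fixed with multiplier $1$. The hypothesis is preserved, because the orbit of a recurrent critical point of an iterate contains a recurrent critical point of $f$. A recurrent critical point in the Fatou set is periodic, by the classification of periodic Fatou components. So Theorem \ref{mane} applies at every point of $J\setminus P$. Put
$$\rho(w)=\min\{1,d(w,P)\},$$
with $\rho\equiv1$ if $P$ is empty.

For $p\in P$ write $f(w)=w+a(w-p)^{q+1}+\dots$ with $a\ne0$, and set
$$\zeta(w)=\frac1{qa(w-p)^q}.$$
Then $\zeta(f(w))=\zeta(w)-1+o(1)$ as $w\to p$. Fix a small rational $\kappa>0$ and then a small rational $\eta\in(0,1/10)$, so that $f$ has no poles in $\overline U_{10\eta}(J)$ and the following holds for each $p\in P$. On $U_{10\eta}(p)\setminus\{p\}$,
\begin{equation}\label{local}
\rho(w)=|w-p|,\qquad |f'(w)-1|\le\tfrac12,\qquad|\zeta(f(w))-\zeta(w)+1|\le\tfrac1{10}.
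\end{equation}
For $0<t<\eta$, the integer $m_p(t)=\lceil\kappa t^{-q}\rceil$ satisfies
\begin{equation}\label{msigma}
m_p(t)\sup_{w\in U_{8t}(p)}|f(w)-w|\le t/3.
\end{equation}
The latter is possible since the supremum is $O(t^{q+1})$. Note that $f$ is injective on $U_{10\eta}(p)$. We take $\eta$ small enough for the next lemma, which is a piece of the Leau--Fatou flower theorem.

\begin{Lm}\label{flower}
If $\eta$ is small, then every $y\in J\cap U_{10\eta}(p)$, $y\neq p$, satisfies
$$|\arg\zeta(y)|\le\pi/3,\qquad|\zeta(f(y))|\le|\zeta(y)|-1/4.$$
Moreover, $J$ meets the annulus $t\le|w-p|\le2t$ whenever $0<t\le3\eta$.
\end{Lm}

\begin{proof}
Choose $R\ge2$ so that the last inequality of (\ref{local}) holds wherever $|\zeta|\ge R$, and choose $\eta$ so that $|\zeta|\ge2R$ on $U_{10\eta}(p)$. Let $w$ be a point of this disk with $|\arg\zeta(w)|>\pi/3$. Then $|\zeta(w)-j|\ge\frac{\sqrt3}2\max\{|\zeta(w)|,j\}$ for $j\ge0$. By induction, $\zeta(f^j(w))$ lies within $j/10$ of $\zeta(w)-j$ and has modulus at least $R$. So the iterates are bounded on the open set of such $w$, and this set misses $J$. This proves the first inequality. The second follows from it and (\ref{local}), because $|\zeta(y)|\ge4$.

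Finally, $J$ is perfect, so it contains a point $y\ne p$ of $U_t(p)$. The orbit of $y$ leaves $U_t(p)$ by the second inequality, and its first point outside lies in the annulus by (\ref{local}).
\end{proof}

\subsection{Long iterations.}

\begin{Lm}\label{long}
There is $\gamma>1$ such that for $p\in P$, $0<t<\eta$ and $m=m_p(t)$:
\begin{itemize}
\item[$1)$] $f^m$ is $2$-Lipschitz on $U_{3t}(p)$;
\item[$2)$] for dyadic $w\in U_{3t}(p)$, one can compute $f^m(w)$ with precision $2^{-b}$ in time polynomial in $b$, $\log m$ and the length of $w$;
\item[$3)$] if $y\in J$ and $t/2\le|y-p|\le2t$, then $\rho(f^j(y))$ increases for $0\le j\le m$, and $\rho(f^m(y))\ge\gamma\rho(y)$.
\end{itemize}
\end{Lm}

\begin{proof}
Let $\sigma$ be the supremum in (\ref{msigma}), so that $m\sigma\le t/3$. Then $|f^j(w)-w|\le t/3$ for $w\in U_{4t}(p)$ and $j\le m$. Cauchy's estimate gives $1)$.

In $3)$ the orbit therefore stays in $U_{3t}(p)$, and by Lemma \ref{flower} each iteration lowers $|\zeta|$ by at least $1/4$. Since $m\ge\kappa t^{-q}\ge\kappa q|a|2^{-q}|\zeta(y)|$, the $m$ iterations lower $|\zeta|$ by a definite factor. This proves $3)$.

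For $2)$ put $h_0(w)=w-p$ and $h_{j+1}=h_j\circ f-h_j$. Newton's formula for finite differences gives
\begin{equation}\label{newton}
f^m(w)=w+\sum_{j=1}^m\binom mjh_j(w),\qquad h_j(w)=\sum_{l=0}^j(-1)^{j-l}\binom jlf^l(w)\quad(j\ge1).
\end{equation}
Fix $1\le j\le m$ and let $\theta=4t/j\ge12\sigma$. Suppose that $h$ is holomorphic and $|h|\le H$ on $U_{R+\theta}(p)$, where $R+\theta\le8t$. Then $|h'|\le2H/\theta$ on $U_{R+\sigma}(p)$, and so $|h\circ f-h|\le2\sigma H/\theta$ on $U_R(p)$. Apply this $j$ times, starting from $|h_0|\le1$ on $U_{8t}(p)$. On $U_{4t}(p)$ we obtain
$$\binom mj|h_j|\le\Big(\frac{em}j\Big)^j\Big(\frac{\sigma j}{2t}\Big)^j\le\Big(\frac e6\Big)^j\le2^{-j}.$$
So the terms with $j>b$ in (\ref{newton}) contribute at most $2^{-b}$. What remains is a combination of the points $f^l(w)$, $l\le\min\{b,m\}$, with integer coefficients whose moduli add up to at most $(2m+1)^b$. It is enough to know these points to $O(b\log(2m+1))$ bits. They are found by direct iteration, since $|f'|\le2$ on $U_{10\eta}(p)$.
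\end{proof}

\section{Maps without recurrent critical orbits.}

For $x\in J$ we write $x_k=f^k(x)$. Call a time $k\ge1$ {\it regular} if $\rho(x_{k-1})\ge\eta/2$. If $P$ is empty, all times are regular.

\subsection{Pullbacks.}

\begin{Lm}\label{pullback}
There are a rational $\eps\in(0,\eta/2)$ and $D,N\in\mn$ with the following property. Let $E$ be a connected set, $x\in E\cap J$ and $k\ge1$. Suppose that $f^k(E)\subset U_{2\eps\rho(x_{k-1})}(x_k)$. Then:
\begin{itemize}
\item[$1)$] $\diam f^j(E)\le\eta$ for $0\le j<k$, and $f^k$ is at most $D$-to-one on $E$;
\item[$2)$] if $k$ is regular, then $\diam f^j(E)\le\eps\eta/4$ for $0\le j\le k-N$.
\end{itemize}
\end{Lm}

\begin{proof}
Call a set $U$ {\it tame} if, whenever $X$ is connected and $f^j(X)\subset U$ with $j\ge0$, we have $\diam X\le\eta$ and the number of preimages of a point under $f^j|_X$ is bounded in terms of $U$ alone. By Theorem \ref{mane}, each point of $J\setminus P$ is the center of a tame disk whose pullbacks shrink to points uniformly. We call it a Ma\~n\'e disk. (The pullbacks meet $J$, so Euclidean diameters may be used in place of spherical ones.)

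For $p\in P$ and large $R$, the set $\Pi_p=\{\re\zeta>R\}$ is also tame. Indeed, consider the disk $\{|\zeta|>R\}$ around $p$. For large $R$, this disk and the component of its preimage which contains $p$ lie in $U_{\eta/2}(p)$. Every other component lies in a Ma\~n\'e disk around a point of $f^{-1}(p)\setminus\{p\}$. By (\ref{local}), a point of the first component which is mapped into $\Pi_p$ belongs to $\Pi_p$. So if $X$ is connected and $f^j(X)\subset\Pi_p$, then either all the sets $X,\dots,f^j(X)$ lie in $\Pi_p$, or the last one which does not lies in one of these Ma\~n\'e disks. As $f$ is injective on $\Pi_p$, tameness follows.

Now put $y=x_{k-1}$ and $E'=f^{k-1}(E)$. The set $E'$ is connected and $\diam f(E')\le4\eps$, so $\diam E'\to0$ uniformly as $\eps\to0$.

Suppose that $y$ lies in the disk $\{|\zeta|>4R\}$ around some $p\in P$. For small $\eps$, (\ref{local}) gives $E'\subset U_{4\eps|y-p|}(y)$, and hence $|\zeta-\zeta(y)|\le|\zeta(y)|/4$ on $E'$. Since $\re\zeta(y)\ge|\zeta(y)|/2$ by Lemma \ref{flower}, we get $E'\subset\Pi_p$.

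The remaining points $y$ form a compact subset of $J\setminus P$, which includes all $y\in J$ with $\rho(y)\ge\eta/2$. Cover it by finitely many Ma\~n\'e disks. For small $\eps$ the set $E'$ lies in one of them.

In both cases $E'$ lies in one of finitely many tame sets, which gives $1)$. Part $2)$ follows from the shrinking of pullbacks of the Ma\~n\'e disks.
\end{proof}

\subsection{The doubling inequality.}

Let $n\ge1$, $r=2^{-n}$, $z\in\mc$ and $x\in J\cap\overline U_r(z)$. For $s\ge r$ put
$$M_k(s)=\sup_{|w-z|\le s}|f^k(w)-x_k|.$$
None of the constants below depends on $n$, $z$ or $x$. Let $\lambda=1+e^{-8\pi^2D}$.

\begin{Lm}\label{doubling}
If $k\ge1$ and $M_k(s)\le\eps\rho(x_{k-1})$, then $s<1$ and
$$M_k(\lambda s)\le2M_k(s).$$
\end{Lm}

\begin{proof}
Put $M=M_k(s)$, and let $W$ be the component of $f^{-k}(U_{2M}(x_k))$ containing $\overline U_s(z)$. Lemma \ref{pullback} applies to $E=W$. In particular $s<1$.

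The domain $W$ is simply connected. Indeed, let $G$ be the interior of a Jordan curve in $W$. For $j<k$ we have $f^j(\partial G)\subset\overline U_\eta(x_j)$, and $f$ has no poles in this disk. By induction and the maximum principle, $f^j(\overline G)\subset\overline U_\eta(x_j)$ for $j<k$, and then $f^k(\overline G)\subset U_{2M}(x_k)$. So $G\subset W$.

Let $w_0$ be a point of $\partial W$ nearest to $z$, and write $|w_0-z|=(1+\theta)s$. We have to show that $1+\theta\ge\lambda$, so we may assume $\theta<1$. For $\theta s<u<s$ the circle $C_u=\{|w-w_0|=u\}$ meets $\overline U_s(z)$. It is not contained in $W$, because it surrounds $w_0$. So it contains an arc in $W$ running from $\overline U_s(z)$ to $\partial W$, and the image of this arc under $f^k$ has length at least $M$. By the Cauchy--Schwarz inequality,
$$M^2\le2\pi u\int_{C_u\cap W}|Df^k|^2\,|dw|.$$
Dividing by $u$ and integrating, we get
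$$M^2\log\frac1\theta\le2\pi\iint_W|Df^k|^2\le2\pi D\cdot\pi(2M)^2.$$
Hence $\theta\ge e^{-8\pi^2D}$.
\end{proof}

We draw two consequences. The first concerns the growth of a disk. Put $\eps_0=\eps\eta/2$, so that $\eps_0\le\eps\rho(x_{k-1})$ at regular times.

\begin{Prop}\label{growth}
There is $A\in\mn$ such that:
\begin{itemize}
\item[$1)$] $M_k(r)\ge r^A$ at every regular time $k$;
\item[$2)$] $M_k(r)\le\eps_0$ for at most $An$ regular times $k$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $l=\lceil n/\log_2\lambda\rceil$, so that $\lambda^lr\ge1$. By Lemma \ref{doubling}, no regular time $k$ satisfies
\begin{equation}\label{impossible}
M_k(\lambda^lr)\le\eps_0.
\end{equation}
If $k$ is regular and $M_k(r)\le2^{-l}\eps_0$, then $l$ applications of Lemma \ref{doubling} give (\ref{impossible}). So $M_k(r)>2^{-l}\eps_0$, which proves $1)$.

Next, let $j$ and $k$ be regular, $j\le k-N$ and $M_k(s)\le\eps_0$. Then $M_j(s)\le\eps_0/2$ by Lemma \ref{pullback}, and so $M_j(\lambda s)\le\eps_0$. If there were more than $lN$ times as in $2)$, we could select $l+1$ of them, at least $N$ apart. Passing from the last to the first, we would arrive at (\ref{impossible}).
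\end{proof}

The second consequence is that a fixed number of points suffices to see this growth. Fix a finite set $Z_0\subset\overline U_1(0)$ of dyadic points which contains $0$ and is $(\lambda-1)/16$-dense in $\overline U_1(0)$. Our sample is $Z=z+rZ_0$.

\begin{Prop}\label{sample}
If $k=0$, or if $k\ge1$ and $M_k(r)\le\eps\rho(x_{k-1})$, then
$$\diam f^k(Z)\ge\tfrac34M_k(r).$$
\end{Prop}

\begin{proof}
Put $M=M_k(r)$. We have $M_k(\lambda r)\le2M$, by Lemma \ref{doubling} or, for $k=0$, because $\lambda<2$. By Cauchy's estimate, $|Df^k|\le2M/((\lambda-1)r)$ on $\overline U_r(z)$. So $f^k(Z)$ is $M/8$-dense in $f^k(\overline U_r(z))$, which has diameter at least $M$.
\end{proof}

\section{Poly-time computability.}

\subsection{Non-uniform information.}

Fix an integer $L\ge2$ with $|f'|\le L$ on $U_{10\eta}(J)$, and put $\delta=\eps_0/(4L)$. Note that $\delta<\eta/100$. Fix $B\in\mn$ such that $Bn^2\ge(An+1)(1+An/\log_2\gamma)$ for all $n\ge1$. Besides the M\"obius map and the order of the iterate chosen in Section 2.1, the test uses:
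\begin{itemize}
\item[\bf N1.] the numbers $\kappa,\eta,\delta,A,B,L$ and the set $Z_0$;
\item[\bf N2.] a finite union $V$ of dyadic disks with $U_\eta(J)\subset V\subset U_{2\eta}(J)$;
\item[\bf N3.] for each $p\in P$, the integer $q$ and a good dyadic approximation of $p$.
\end{itemize}
The point $p$ is a simple zero of the $q$-th derivative of $f(w)-w$. So, given N3, Newton's method computes $p$, and hence $\rho$, in polynomial time.

\subsection{The algorithm.}

The input consists of $n$, with $r=2^{-n}<\eta$, and $z\in2^{-n}\mathbb Z[i]$. Put $\tau=r^A$ and $T=Bn^2$. The test keeps a list $X$ of dyadic points with a marked point $c$. Initially $X=Z$ and $c=z$.

\medskip\noindent
{\bf for} $i=0,1,\dots,T$ {\bf do}
\begin{itemize}
\item[$(1)$] If $c\notin V$, output $0$ and stop.
\item[$(2)$] Compute a dyadic $t$ with $\rho(c)+\tau\le t\le\rho(c)+2\tau$.
\item[$(3)$] If $\diam X\ge\delta t$, output $1$ and stop.
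\item[$(4)$] If $t\ge\eta$, put $m=1$ (an {\it ordinary step}). Otherwise put $m=m_p(t)$, where $p\in P$ and $|c-p|\le t$ (a {\it jump}). Replace each point of $X$ by its image under $f^m$, computed with precision $\delta\tau/(10L^T)$.
\end{itemize}
{\bf end for}. Output $0$.

\medskip
Let $X_i,c_i,t_i$ be the values in round $i$, and let $k_i$ be the sum of the numbers $m$ of the earlier rounds. We have $\tau\le t_i\le2$.

When instruction $(4)$ is reached, $X_i\subset U_{\delta t_i}(c_i)$. The larger disk $U_{\eta t_i}(c_i)$ lies in $U_{4\eta}(J)$, and in the case of a jump also in $U_{2t_i}(p)$. So $f^m$ is $L$-Lipschitz on it, by the choice of $L$ or by Lemma \ref{long}. By induction, the rounding error in round $i$ is at most $1+L+\dots+L^{i-1}\le L^T$ times the precision used in $(4)$. Thus
\begin{equation}\label{error}
\text{each point of $X_i$ is within $\delta\tau/10$ of its counterpart in $f^{k_i}(Z)$.}
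\end{equation}
There are $O(n^2)$ rounds, each of which handles a fixed number of points with $O(n^2)$ bits, and $\log m=O(n)$. By Lemma \ref{long}, the running time is polynomial in $n$.

\begin{Prop}\label{far}
There is $\Lambda>1$ such that the output is $0$ if $d(z,J)\ge\Lambda r$.
\end{Prop}

\begin{proof}
Suppose that the test outputs $1$ in round $i$. Write $k=k_i$, $t=t_i$ and $y=f^k(z)$. By (\ref{error}),
$$y\in U_{3\eta}(J),\qquad\rho(y)\le t,\qquad\diam f^k(Z)>\delta t/2.$$
For a constant $C$ depending only on $f$, the set $J$ contains three points within $Ct$ of $y$ and at least $t/C$ apart. If $t>\eta$, take three points of $J$ fixed in advance. If $t\le\eta$, take $p\in P$ with $|y-p|\le t$, and two points of $J$ whose distances from $p$ lie in $[t,2t]$ and $[3t,6t]$ (Lemma \ref{flower}).

If $d(z,J)\ge\Lambda r$, then the meromorphic function
$$h(u)=\frac{f^k(z+\Lambda ru)-y}{t},\qquad|u|<1,$$
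vanishes at $0$ and omits three values of modulus at most $C$ which are at least $1/C$ apart. Such triples are sent to $0,1,\infty$ by a compact family of M\"obius maps. So by Montel's theorem all functions with these properties form a normal family, which does not depend on $\Lambda$. By equicontinuity at $0$, for large $\Lambda$ we have $|h(u)|\le\delta/4$ when $|u|\le1/\Lambda$. Then $\diam f^k(Z)\le\delta t/2$, a contradiction.
\end{proof}

\begin{Prop}\label{near}
The output is $1$ if $d(z,J)\le r$.
\end{Prop}

\begin{proof}
Choose $x\in J\cap\overline U_r(z)$ and put $\mu_i=M_{k_i}(r)$, $\rho_i=\rho(x_{k_i})$. Suppose that the output is not $1$. We show by induction that for $i=0,\dots,T$ the test passes instruction $(1)$ of round $i$, and that
\begin{equation}\label{invariant}
\mu_i\le2\delta t_i,\qquad|c_i-x_{k_i}|\le3\delta t_i,\qquad\rho_i\ge10\tau,\qquad\rho_i\ge t_i/2.
\end{equation}

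For $i=0$ we have $c_0=z\in V$. Let $i\ge1$ and assume (\ref{invariant}) for $i-1$. Then $f^{k_{i-1}}(\overline U_r(z))$ lies in the disk $U_{\eta t_{i-1}}(c_{i-1})$, on which the step is $L$-Lipschitz. Therefore
\begin{equation}\label{small}
\mu_i\le L\mu_{i-1}\le4L\delta\rho_{i-1}=\eps_0\rho_{i-1}.
\end{equation}
With (\ref{error}) this gives $|c_i-x_{k_i}|<\eta$, so $c_i\in V$. If the step is ordinary, then $k_i-1=k_{i-1}$ and $\rho_{i-1}\ge\eta/2$, so $k_i$ is regular. If it is a jump, then $t_{i-1}/2\le|x_{k_{i-1}}-p|\le2t_{i-1}$, and Lemma \ref{long} gives $\rho(x_{k_i-1})\ge\rho_{i-1}$ and $\rho_i\ge\gamma\rho_{i-1}$. In both cases (\ref{small}) implies $\mu_i\le\eps\rho(x_{k_i-1})$.

So Proposition \ref{sample} applies at time $k_i$, for $i\ge1$ as well as for $i=0$. Since the test does not stop at instruction $(3)$,
$$\tfrac34\mu_i\le\diam f^{k_i}(Z)\le\delta t_i+\delta\tau/5\le\tfrac65\delta t_i.$$
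This gives the first inequality of (\ref{invariant}), and the second follows by (\ref{error}). As $\rho$ is $1$-Lipschitz, we obtain
\begin{equation}\label{scale}
\rho_i\ge(1-3\delta)t_i-2\tau.
\end{equation}
After a jump, $\rho_i\ge\rho_{i-1}\ge10\tau$. For $i=0$, and after an ordinary step by Proposition \ref{growth}, we have $\mu_i\ge\tau$. Then $t_i\ge\tau/(2\delta)\ge50\tau$, and (\ref{scale}) again gives $\rho_i\ge10\tau$. Finally, (\ref{scale}) and $\rho_i\ge10\tau$ imply $\rho_i\ge t_i/2$. The induction is complete.

Now count the $T$ steps from round $0$ to round $T$. Each ordinary step ends at a regular time $k_i$ with $M_{k_i}(r)\le\eps_0$, by (\ref{small}). By Proposition \ref{growth} there are at most $An$ such steps. Each jump multiplies $\rho_i$ by at least $\gamma$, while $2^{-An}\le\rho_i\le1$. So there are at most $An/\log_2\gamma$ jumps in a row. The total number of steps is therefore less than $(An+1)(1+An/\log_2\gamma)\le T$, a contradiction.
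\end{proof}

By Propositions \ref{far} and \ref{near}, the test satisfies the assumptions of Lemma \ref{subpixel}. This proves the Main Theorem.

\end{document}
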